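\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title{Lower $K$-theory and the cancellation of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distinct closed manifolds can become isomorphic after taking a product with a torus.
Kwasik and Schultz showed that, for topological spherical space forms, a $3$-dimensional torus is always large enough.
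We prove the same bound for all topological, PL and smooth closed manifolds whose fundamental group satisfies the $K$-theoretic Farrell--Jones conjecture.
We also show that $3$ cannot be replaced by $2$, even for space forms.
It follows that two such manifolds with homeomorphic iterated suspensions have homeomorphic triple suspensions, although their double suspensions may differ.
\end{abstract}

\maketitle

\section{Introduction}
Let CAT be one of the categories TOP, PL or DIFF, and let $T^k=\R^k/\Z^k$.
Two closed, connected CAT manifolds $M$ and $N$ are \emph{torally equivalent} if there is a CAT isomorphism
\[
M\times T^k\cong N\times T^k
\]
for some $k$.
A map between these products is \emph{over $T^k$} if it commutes up to homotopy with the projections to $T^k$.
We do not require this of a toral equivalence.

Torally equivalent manifolds need not be isomorphic, for two unrelated reasons.
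The first is $K$-theoretic.
Milnor's manifolds $L(7,1)\times S^4$ and $L(7,2)\times S^4$ are $h$-cobordant but not diffeomorphic \cite{Mil61}, and a product with $S^1$ kills the torsion of the $h$-cobordism.
The second is that an isomorphism can mix the circle factors with the fundamental group of $M$.
Charlap found flat manifolds with different fundamental groups which become diffeomorphic after a product with $S^1$ \cite{Cha65}.
See \cite{KS02} and \cite{HJ18} for accounts of cancellation problems of this kind.

Since tori cannot be cancelled entirely, one asks how many circle factors may be needed.
Kwasik--Schultz \cite{KS04} studied this problem for topological spherical space forms.
They proved that three circles suffice for these manifolds, and they obtained sharper results in special cases such as fake lens spaces.
This leaves two questions: whether there is a uniform bound for general manifolds, and whether the third circle is ever necessary.
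To our knowledge, neither has been answered.

\begin{theorem}\label{thm: main}
\leavevmode
\begin{enumerate}
\item Let $M$ and $N$ be closed, connected CAT manifolds and suppose $K_{-i}(\Z[\pi_1M])=0$ for all $i\ge2$.
If $M$ and $N$ are torally equivalent, then $M\times T^3\cong N\times T^3$.
\item Let $G\le S^3$ be the binary dihedral group of order $60$, let $l\ge2$ and let $M=S(\mathbb H^l)/G$.
There is a smooth manifold $N$, homotopy equivalent to $M$, such that $M\times T^3$ and $N\times T^3$ are diffeomorphic but $M\times T^2$ and $N\times T^2$ are not homeomorphic.
\end{enumerate}
\end{theorem}

The hypothesis in the first part is conjectured to hold for every group.
It was proved for finite groups by Carter \cite{Car80} and for virtually cyclic groups by Farrell--Jones \cite{FJ95}.
Consequently, it holds for all groups satisfying the $K$-theoretic Farrell--Jones conjecture (see \cite{LR05}).

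Products with tori are closely related to iterated suspensions $\Sigma^kM=S^{k-1}*M$.
By the double suspension theorem of Cannon and Edwards \cite{Can79}, if $\Sigma^kM$ is a sphere for some $k$, then $\Sigma^2M$ is already a sphere.
When the sphere is replaced by the suspension of another manifold, the correct number is three.

\begin{theorem}\label{thm: suspension}
Let $M$ and $N$ be closed, connected topological manifolds and suppose $K_{-i}(\Z[\pi_1M])=0$ for all $i\ge2$.
If $\Sigma^kM$ and $\Sigma^kN$ are homeomorphic for some $k$, then so are $\Sigma^3M$ and $\Sigma^3N$.
The manifolds in the second part of Theorem \ref{thm: main} have homeomorphic triple suspensions and non-homeomorphic double suspensions.
\end{theorem}

We prove the upper bound by removing one circle at a time.
After a change of product decomposition, removing a circle leaves an $h$-cobordism whose torsion is self-dual.
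We then find a finite cover which changes neither end and on which the $h$-cobordism becomes a double.
The lower bound comes from an explicit quadratic form of rank $2$ over $\Z[G]$.
Its discriminant is a unit of $\Z[\Z/15]$ which is a square in every cyclotomic quotient, but whose square roots cannot be matched at the primes $3$ and $5$ simultaneously.

\begin{remark}
When $\pi_1M$ is finite, every toral equivalence may be taken over the torus.
For equivalences over the torus, the bound $3$ is the one predicted by the splitting theorems of Shaneson and Ranicki \cite{Sha69,Ran73}.
In general $M$ and $N$ need not be homotopy equivalent, and part of the content of Theorem \ref{thm: main} is that this does not cost a fourth circle.
\end{remark}

\begin{remark}
We do not know how to dispense with the hypothesis on lower $K$-theory.
Our examples have dimensions $7,11,15,\dots$, and we have not determined the best bound in each of the remaining dimensions.
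\end{remark}

\begin{example}
The first part of Theorem \ref{thm: main} applies whenever $\pi_1M$ is hyperbolic \cite{BLR08}, CAT(0) \cite{Weg12} or virtually solvable \cite{Weg15}.
There is no restriction on the dimension or the orientability of $M$.
\end{example}

\begin{example}
Suppose $\dim M\ge4$ and $\pi_1M$ is a torsion free CAT(0) group.
Then $\Wh(\pi_1M\times\Z^k)=0$ for all $k$, so Proposition \ref{prop: h-cobordism} and the $s$-cobordism theorem show that one circle suffices.
By Charlap's examples, this last circle cannot always be removed.
\end{example}

\subsection{Outline}
Section \ref{section: background} collects the results we need from the literature.
Section \ref{section: cancelling} contains the proof of the upper bound.
The space forms are constructed and distinguished in Section \ref{section: construction}, and suspensions are treated in Section \ref{section: suspensions}.
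The computations with the quadratic form are carried out in the appendix.

\section{Background}\label{section: background}

\subsection{$h$-Cobordisms}
We use \cite{Mil66} and \cite{Coh73} as references for Whitehead torsion, and \cite{KS77} for the extension of this theory and of surgery to topological manifolds.

Let $P$ be a closed, connected CAT manifold of dimension $n$ with fundamental group $\Gamma$ and orientation character $w$.
The involution $g\mapsto w(g)g^{-1}$ of $\Z[\Gamma]$ and the conjugate transpose of matrices define an involution $\sigma\mapsto\bar\sigma$ of $\Wh(\Gamma)$.
Write $\sigma^*:=(-1)^n\bar\sigma$.
We call $\sigma$ \emph{self-dual} if $\sigma=\sigma^*$, and we call elements of the form $\sigma+\sigma^*$ \emph{norms}.

An $h$-cobordism $(W;P,Q)$ determines a homotopy equivalence $f_W:Q\to W\to P$.
We identify the fundamental groups of $P$, $W$ and $Q$.
Milnor's duality theorem \cite[\S10]{Mil66} says that $\tau(W,Q)=\tau(W,P)^*$, so
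\begin{equation}\label{eq: duality}
\tau(f_W)=\tau(W,P)^*-\tau(W,P).
\end{equation}
For $n\ge5$, every element of $\Wh(\Gamma)$ is the torsion of an $h$-cobordism on $P$, and this $h$-cobordism is unique up to isomorphism relative to $P$.
The next lemma is Milnor's doubling construction \cite[\S11]{Mil66}.

\begin{lemma}\label{lem: double}
If $n\ge5$ and $\tau(W,P)$ is a norm, then $f_W$ is homotopic to a CAT isomorphism.
\end{lemma}
\begin{proof}
Write $\tau(W,P)=\sigma+\sigma^*$ and let $(U;P,P')$ have torsion $\sigma$.
The double $U\cup_{P'}U$ has torsion $\sigma+\sigma^*$, so it is isomorphic to $W$ relative to $P$.
The other end of the double is $P$.
Folding the double onto $U$ shows that its associated homotopy equivalence is the identity.
\end{proof}

If $\Gamma'\le\Gamma$ has finite index, the transfer $\res:\Wh(\Gamma)\to\Wh(\Gamma')$ commutes with the involutions.
It takes the torsion of an $h$-cobordism to the torsion of the corresponding cover.

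\subsection{Lower $K$-Theory}
Let $A$ be a ring and let $q\le1$.
Bass defines $K_{q-1}(A)$ as the cokernel of $K_q(A[t])\oplus K_q(A[t^{-1}])\to K_q(A[t^{\pm1}])$.
Let $N_q^+(A)$ and $N_q^-(A)$ be the kernels of the maps from $K_q(A[t])$ and $K_q(A[t^{-1}])$ to $K_q(A)$ given by $t\mapsto1$.
The fundamental theorem \cite[XII.7]{Bas68} gives a natural exact sequence
\begin{equation}\label{eq: BHS}
0\to N_q^+(A)\oplus N_q^-(A)\to\ker\Big(K_q(A[t^{\pm1}])\xrightarrow{t\mapsto1}K_q(A)\Big)\to K_{q-1}(A)\to0.
\end{equation}

An anti-isomorphism of rings induces an isomorphism on $K_1$ by the conjugate transpose.
Extending it to Laurent polynomials by $t\mapsto t^{-1}$, one obtains inductively natural isomorphisms on all the lower $K$-groups.
In particular, if $A$ has an involution, then (\ref{eq: BHS}) is a sequence of groups with involution, and the involution interchanges $N_q^+(A)$ and $N_q^-(A)$.
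More detailed descriptions of this involution, with applications to simple homotopy types of manifolds, are given in \cite{NNP23} and \cite{Nic26}.

\subsection{Surgery}
For a ring with involution $A$, let $L^h_m(A)$ and $L^p_m(A)$ be the free and projective quadratic $L$-groups.
For group rings we also have the simple groups $L^s_m$.
All of these are $4$-periodic in $m$.
The product with the circle, written $x\mapsto x\otimes S^1$, is natural in $A$ and is annihilated by $t\mapsto1$.
The following is due to Shaneson \cite{Sha69} and Ranicki \cite{Ran73}; see \cite{PR80} for the geometry of the projective case.

\begin{theorem}\label{thm: splitting}
The inclusion of constants and the product with the circle give isomorphisms
\begin{align*}
L^s_{m+1}(\Z[\Gamma])\oplus L^h_m(\Z[\Gamma])&\cong L^s_{m+1}(\Z[\Gamma\times\Z]),\\
L^h_{m+1}(A)\oplus L^p_m(A)&\cong L^h_{m+1}(A[t^{\pm1}]).
\end{align*}
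If a normal map $F$ has surgery obstruction $x$, then $F\times\id_{S^1}$ has obstruction $x\otimes S^1$.
Conversely, consider a normal map to $Y\times S^1$, where $Y$ is a compact manifold, whose restriction to the boundary is the product of a homotopy equivalence with $\id_{S^1}$.
The second coordinate of its obstruction is the obstruction of the transverse preimage of $Y\times\{pt\}$.
\end{theorem}

We need one consequence of the Mayer--Vietoris sequence in quadratic $L$-theory \cite[\S6.3]{Ran81}.

\begin{theorem}\label{thm: MV}
Let $A=A_1\times_{\bar A}A_2$ be a pullback of rings with involution along surjections $A_i\to\bar A$.
There is a homomorphism $\partial:L^h_{m+1}(\bar A)\to L^p_m(A)$, natural in the pullback square, with the following property.
If $x\in L^h_m(A)$ vanishes in $L^h_m(A_1)$ and in $L^h_m(A_2)$, then the image of $x$ in $L^p_m(A)$ lies in the image of $\partial$.
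\end{theorem}

Finally, let $M$ be a closed, oriented topological $(4l-1)$-manifold with finite fundamental group $G$.
A homotopy equivalence $g:N\to M$ orients the universal cover of $N$ and identifies its deck group with $G$.
The $\rho$-invariant of this free action is a function $\rho(g):G\setminus\{1\}\to\mathbb C$, which changes sign when the orientation is reversed.
If there is a normal cobordism from $\id_M$ to $g$, then $\rho(g)-\rho(\id_M)$ is, up to sign, the multisignature of its surgery obstruction \cite[\S13B, \S14B]{Wal99}.
In particular, $\rho(g)=\rho(\id_M)$ when the obstruction vanishes in $L^p_0(\R[G])$.
If $M$ is a linear space form and $a\in G$ acts on $\mathbb C^{2l}$ as the scalar $e^{i\phi}\neq1$, then \cite[\S14E]{Wal99}
\begin{equation}\label{eq: rho}
|\rho(\id_M)(a)|=\cot^{2l}(\phi/2).
\end{equation}

\section{Cancelling a Circle}\label{section: cancelling}
Throughout this section, $M$ and $N$ are closed, connected CAT manifolds.

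\subsection{Changing the Product Decomposition}
For a compact manifold $X$, let $\Lambda(X)$ be the quotient of $H_1(X;\Z)$ by its torsion subgroup.
A decomposition $X\cong M\times T^r$ exhibits $H_1(T^r)$ as a direct summand of $\Lambda(X)$.
Two decompositions generally give different summands, and the next lemma lets us compare them.
Its first part is the stable range argument familiar from cancellation theorems for groups and modules \cite{War80}.

\begin{lemma}\label{lem: lattice}
Let $H$ and $H'$ be direct summands of rank $r$ in a finitely generated free abelian group $\Lambda$.
\begin{enumerate}
\item If $r\ge2$, there is a homomorphism $\theta:\Lambda\to\Z$ which is surjective on both $H$ and $H'$.
\item There is a homomorphism $\bar\theta:\Lambda\to(\Z/2)^r$ which is surjective on both $H$ and $H'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a primitive vector $v\in H$ and a splitting $\Lambda=\Z v\oplus\Lambda_0$.
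As $r\ge2$, the subgroup $H'\cap\Lambda_0$ is nonzero, so it contains a vector $v'$ which is primitive in $\Lambda$.
Then $v$ and $v'$ are part of a basis, and we choose $\theta$ with $\theta(v)=\theta(v')=1$.

For the second part, $H/2$ and $H'/2$ are subspaces of $\Lambda/2$ of the same dimension, so they have a common complement.
Let $\bar\theta$ be the quotient by this complement.
\end{proof}

\begin{lemma}\label{lem: shear}
Let $X=M\times T^r$.
\begin{enumerate}
\item If $\theta:\Lambda(X)\to\Z$ is surjective on $H_1(T^r)$, then a CAT automorphism of $X$ carries $\theta$ to the class of the projection onto the last circle.
\item If $\bar\theta:\Lambda(X)\to(\Z/2)^r$ is surjective on $H_1(T^r)$, then a CAT automorphism of $X$ carries the kernel of $\pi_1X\to(\Z/2)^r$ to $\pi_1M\times(2\Z)^r$.
In particular, the associated cover is isomorphic to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
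Any homomorphism $\mu:\Lambda(M)\to\Z^r$ is induced by a CAT map $\mu:M\to T^r$.
The shear $(x,t)\mapsto(x,t+\mu(x))$ is a CAT automorphism of $X$, and its composite with the projection to $T^r$ induces $(\mu,\id):\Lambda(M)\oplus\Z^r\to\Z^r$.

In the first case, apply an element of $\operatorname{GL}_r(\Z)$ so that $\theta$ is the last coordinate on $H_1(T^r)$.
Then shear by $\mu=(0,\dots,0,\theta|_{\Lambda(M)})$.
In the second case, compose $\bar\theta$ with an automorphism of $(\Z/2)^r$ so that it is reduction modulo $2$ on $H_1(T^r)$.
Then shear by an integral lift of $\bar\theta|_{\Lambda(M)}$.
\end{proof}

\begin{prop}\label{prop: h-cobordism}
Let $k\ge1$.
If $M\times T^{k+1}\cong N\times T^{k+1}$, then there is an $h$-cobordism $(W;M\times T^k,N\times T^k)$.
If the isomorphism is over $T^{k+1}$, then we may take $f_W$ to be over $T^k$.
\end{prop}
\begin{proof}
Regard the two products as decompositions of one manifold $X$, and choose $\theta$ as in Lemma \ref{lem: lattice}.
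By Lemma \ref{lem: shear}, the infinite cyclic cover determined by $\theta$ is isomorphic both to $M\times T^k\times\R$ and to $N\times T^k\times\R$.
The region between disjoint slices of these two products is an invertible cobordism, and hence an $h$-cobordism (see \cite[\S3]{HJ18}).

If the isomorphism is over $T^{k+1}$, take $\theta$ to be the last coordinate and leave both decompositions unchanged.
The two projections $X\to T^k$ are homotopic, so $f_W$ is over $T^k$.
\end{proof}

\begin{prop}\label{prop: simple}
If $k\ge2$, then every homotopy equivalence $f:N\times T^k\to M\times T^k$ is simple.
\end{prop}
\begin{proof}
Identify the first homology groups by $f$ and apply Lemmas \ref{lem: lattice} and \ref{lem: shear}.
After composing with CAT automorphisms, which are simple, $f$ is a map $Q_0\times S^1\to P_0\times S^1$ over $S^1$.
We may replace $P_0$ and $Q_0$ by finite complexes of the same simple homotopy types.
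After a homotopy, $f(x,t)=(f_t(x),t)$, and each $f_t$ is a homotopy equivalence by the five lemma.

Write $S^1$ as a union of two arcs meeting in two points.
By the sum formula, $\tau(f)$ is the sum of the torsions over the two arcs minus the sum of the torsions over the two points.
Each of these four terms is the image of $\tau(f_0)$ in $\Wh(\pi_1P_0\times\Z)$.
So $\tau(f)=0$.
\end{proof}

\subsection{Passing to a Finite Cover}
Self-dual elements modulo norms form a group of exponent $2$.
As in the classification of fake tori \cite{HS69}, we kill such an obstruction by unwrapping each circle twice.

\begin{prop}\label{prop: transfer}
Let $\pi=\pi_1M$, let $k\ge2$ and suppose $K_{1-k}(\Z[\pi])=0$.
Then the transfer
\[
\res:\Wh(\pi\times\Z^k)\to\Wh(\pi\times(2\Z)^k)
\]
takes self-dual elements to norms.
\end{prop}
\begin{proof}
Let $t_1,\dots,t_k$ generate $\Z^k$ and put $A_j:=\Z[\pi][t_1^{\pm1},\dots,t_j^{\pm1}]$.
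Let $e_i$ denote the endomorphism of a $K$-group or Whitehead group induced by $t_i\mapsto1$.
The $e_i$ are idempotents which commute with each other and with the involution.
For $0\le j\le k$, define
\[
\Theta_j:=(1-e_1)\cdots(1-e_j)K_{1-k+j}(A_j).
\]
Take the sequence (\ref{eq: BHS}) with $A=A_{j-1}$, $t=t_j$ and $q=1-k+j$, and apply the idempotent $(1-e_1)\cdots(1-e_{j-1})$.
This gives an exact sequence
\[
0\to D_j^+\oplus D_j^-\to\Theta_j\to\Theta_{j-1}\to0
\]
in which the involution interchanges $D_j^+$ and $D_j^-$.
The left hand term has trivial Tate cohomology and $\Theta_0=0$.
By induction, $\hat H^*(\Z/2;\Theta_k)=0$.

Let $E:=(1-e_1)\cdots(1-e_k)$.
Since $k\ge2$, $E$ annihilates the class in $K_1(A_k)$ of every trivial unit.
Hence $E\Wh(\pi\times\Z^k)\cong\Theta_k$, and every self-dual element of this summand is a norm.

Now let $\tau\in\Wh(\pi\times\Z^k)$ be self-dual and write
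\[
\tau=E\tau+\sum_{j=1}^ke_j\tau_j,\qquad\tau_j:=(1-e_1)\cdots(1-e_{j-1})\tau.
\]
The first term is a norm, so its transfer is a norm.
Let $\Gamma_j$ be the subgroup generated by $\pi$ and the $t_i$ with $i\neq j$.
The term $e_j\tau_j$ is induced from a self-dual element of $\Wh(\Gamma_j)$.
Let $\sigma_j$ be the image of this element in $\Wh(\Gamma_j\times\langle t_j^2\rangle)$.
Computing with the central basis $\{1,t_j\}$, we see that the transfer of $e_j\tau_j$ to $\Gamma_j\times\langle t_j^2\rangle$ is $2\sigma_j=\sigma_j+\sigma_j^*$.
Its further transfer to $\pi\times(2\Z)^k$ is again a norm.
\end{proof}

\begin{prop}\label{prop: descent}
Suppose $k\ge2$, $\dim M+k\ge5$ and $K_{1-k}(\Z[\pi_1M])=0$.
If $M\times T^{k+1}\cong N\times T^{k+1}$, then $M\times T^k\cong N\times T^k$.
If the first isomorphism is over $T^{k+1}$, then the second may be chosen over $T^k$.
\end{prop}
\begin{proof}
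Put $P:=M\times T^k$ and $Q:=N\times T^k$, and let $(W;P,Q)$ be given by Proposition \ref{prop: h-cobordism}.
By Proposition \ref{prop: simple} and (\ref{eq: duality}), the torsion $\tau(W,P)$ is self-dual.

The two ends give two summands of rank $k$ in $\Lambda(W)$.
Choose $\bar\theta$ as in Lemma \ref{lem: lattice} and let $(\hat W;\hat P,\hat Q)$ be the associated $2^k$-fold cover.
By Lemma \ref{lem: shear}, $\hat P\cong P$ and $\hat Q\cong Q$, and we may identify $\pi_1P$ with $\pi_1M\times\Z^k$ so that $\pi_1\hat P=\pi_1M\times(2\Z)^k$.
Proposition \ref{prop: transfer} shows that $\tau(\hat W,\hat P)$ is a norm.
By Lemma \ref{lem: double}, $f_{\hat W}$ is homotopic to an isomorphism $\hat Q\to\hat P$.

If $f_W$ is over $T^k$, take $\bar\theta$ to be the projection to $H_1(T^k;\Z/2)$.
No shears are needed, and $f_{\hat W}$ is over the covering torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(1)]
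If $\dim M\le1$, then $M\cong N$.
Otherwise, Proposition \ref{prop: descent} applies for every $k\ge3$, so we may remove circles until only three remain.
\end{proof}

\section{The Construction of the Space Forms}\label{section: construction}
Let $G$ be the group of unit quaternions generated by $a=e^{2\pi i/15}$ and $b=j$, so that
\[
G=\langle a,b\mid a^{15}=b^4=1,\ bab^{-1}=a^{-1}\rangle.
\]
Fix $l\ge2$.
Let $G$ act on the unit sphere of $\mathbb H^l$ by left multiplication and let $M$ be the quotient.
We give $\Z[G]$ the involution $g\mapsto g^{-1}$.
The algebraic input is the following statement, which is proved in the appendix.

\begin{prop}\label{prop: algebra}
There is an element $x\in L^h_0(\Z[G])$ with the following properties.
\begin{enumerate}
\item The image of $x$ in $L^p_0(\R[G])$ is zero.
\item The image of $x\otimes S^1$ in $L^p_1(\Z[G\times\Z])$ is zero.
\item The image of $x$ in $L^p_0(\Z[G])$ does not come from $L^s_0(\Z[G])$.
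\end{enumerate}
\end{prop}

By Wall's realization theorem \cite{Wal99}, there is a smooth normal cobordism
\[
(F;\id_M,f):(Z;M,N)\to M\times(I;\{0\},\{1\})
\]
with surgery obstruction $x\in L^h_{4l}(\Z[G])$, where $f:N\to M$ is a homotopy equivalence.
This defines the manifold $N$.

\begin{prop}\label{prop: three circles}
The map $f\times\id:N\times T^3\to M\times T^3$ is homotopic to a diffeomorphism.
\end{prop}
\begin{proof}
We apply Theorem \ref{thm: splitting} twice.
Since $x\otimes S^1$ vanishes in $L^p$, the obstruction of $F\times\id_{T^2}$ vanishes in $L^h$.
Therefore the obstruction of $F\times\id_{T^3}$ vanishes in $L^s$.
Surgery relative to the boundary turns $Z\times T^3$ into an $s$-cobordism, which is a product.
\end{proof}

\subsection{Distinguishing the Products with $T^2$}
We must exclude all homeomorphisms $N\times T^2\to M\times T^2$, and not only those homotopic to $f\times\id$.
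We begin by reducing to product maps.

\begin{lemma}\label{lem: product map}
If $N\times T^2$ and $M\times T^2$ are homeomorphic, then there is a homotopy equivalence $g:N\to M$ such that $g\times\id_{T^2}$ is homotopic to a homeomorphism.
\end{lemma}
\begin{proof}
A homeomorphism $h$ preserves the torsion subgroups of the fundamental groups, so it induces an automorphism of $\Z^2$.
After composing with a linear map of $T^2$, we may assume that $h$ is over $T^2$.
Then $h$ is homotopic to a map $(y,t)\mapsto(g_t(y),t)$, where each $g_t$ is a homotopy equivalence.
Put $g:=g_0$ and let $\mathcal M$ be the component of $g$ in the space of maps $N\to M$.

The groups $\pi_1\mathcal M$ and $\pi_2\mathcal M$ are finite.
Indeed, obstruction theory gives $\pi_i\mathcal M$ a finite filtration by subquotients of the groups $H^p(N;\pi_{p+i}M)$, where the term with $p=0$ and $i=1$ is a subgroup of $G$.
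The only infinite homotopy group of $M$ is $\pi_{4l-1}M=\Z$, on which $G$ acts trivially.
The groups $H^{4l-1-i}(N;\Z)$ are finite for $i=1,2$.

It follows that $t\mapsto g_{mt}$ is a null-homotopic map $T^2\to\mathcal M$ for some $m\ge1$.
To see this, first choose $m$ so that the map is trivial on $\pi_1$.
It then factors up to homotopy through the collapse $T^2\to S^2$, and a further multiple kills the resulting element of $\pi_2\mathcal M$.
The lift of $h$ to the covers given by $m:T^2\to T^2$ is a homeomorphism homotopic to $g\times\id$.
\end{proof}

\begin{lemma}\label{lem: projective obstruction}
Suppose $g:N\to M$ is a homotopy equivalence such that $g\times\id_{T^2}$ is homotopic to a homeomorphism.
Then there is a topological normal cobordism from $\id_M$ to $g$ whose obstruction vanishes in $L^p_0(\Z[G])$.
\end{lemma}
\begin{proof}
A homotopy from a homeomorphism $h$ to $g\times\id$ gives a simple homotopy equivalence of triads
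\[
H:N\times T^2\times I\to M\times T^2\times I.
\]
Use $h$ to identify the initial end of the source with $M\times T^2$.
Then $H$ is a normal cobordism from $\id_M\times\id_{T^2}$ to $g\times\id_{T^2}$, and its obstruction in $L^s_{4l+2}(\Z[G\times\Z^2])$ is zero.
Working relative to the boundary, make $H$ transverse first to $M\times S^1\times I$ and then to $M\times\{pt\}\times I$.
The preimage of the latter is a normal cobordism from $\id_M$ to $g$.
By Theorem \ref{thm: splitting}, its projective obstruction is the image of the obstruction of $H$ under
\[
L^s_{4l+2}(\Z[G\times\Z^2])\to L^h_{4l+1}(\Z[G\times\Z])\to L^p_{4l}(\Z[G]).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: self-equivalence}
Let $s:M\to M$ be a homotopy equivalence inducing the automorphism $\alpha$ of $G$.
If $|\rho(\id_M)(\alpha(a))|=|\rho(\id_M)(a)|$, then $s$ is homotopic to a diffeomorphism.
\end{lemma}
\begin{proof}
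The elements of odd order in $G$ are the powers of $a$, so $\alpha(a)=a^r$ for some $r$.
By (\ref{eq: rho}), $|\cot(\pi r/15)|=\cot(\pi/15)$, which forces $r\equiv\pm1\pmod{15}$.
The element $\alpha(b)$ has order $4$, so it has the form $e^{i\phi}j$.

Conjugation by $j$ inverts $a$ and fixes $b$.
Conjugation by $e^{i\phi/2}$ fixes $a$ and sends $b$ to $e^{i\phi}j$.
Thus $\alpha$ is conjugation by a unit quaternion.
Left multiplication by this quaternion descends to a diffeomorphism of $M$ inducing $\alpha$, so we may assume that $\alpha$ is the identity.

A self-map of $M$ which induces the identity on $G$ has degree congruent to $1$ modulo $|G|$, and it is determined up to homotopy by its degree \cite{Olu53}.
Since $\deg s=\pm1$, we conclude that $s\simeq\id_M$.
\end{proof}

\begin{prop}\label{prop: two circles}
The manifolds $N\times T^2$ and $M\times T^2$ are not homeomorphic.
\end{prop}
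\begin{proof}
Assume they are, and choose $g$ as in Lemma \ref{lem: product map}.
Lemma \ref{lem: projective obstruction} gives $\rho(g)=\rho(\id_M)$, and Proposition \ref{prop: algebra}(1) gives $\rho(f)=\rho(\id_M)$.
Write $f\simeq s\circ g$, where $s$ is a self-equivalence of $M$ inducing $\alpha$.
The functions $\rho(f)$ and $\rho(g)$ come from the same action, with possibly different orientations and identifications of the deck group.
Therefore $\rho(f)\circ\alpha=\pm\rho(g)$.
By Lemma \ref{lem: self-equivalence}, $s$ is homotopic to a diffeomorphism.
So $f\times\id_{T^2}$ is itself homotopic to a homeomorphism.

Now apply Lemma \ref{lem: projective obstruction} to $f$.
We obtain a second normal cobordism from $\id_M$ to $f$, whose obstruction $x'\in L^h_0(\Z[G])$ vanishes in $L^p_0(\Z[G])$.
By the surgery exact sequence, $x-x'$ is the obstruction of a normal map to $M\times I$ which is a homeomorphism on the boundary.
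Such an obstruction comes from $L^s_0(\Z[G])$.
This contradicts Proposition \ref{prop: algebra}(3).
\end{proof}

Together, Propositions \ref{prop: three circles} and \ref{prop: two circles} give the second part of Theorem \ref{thm: main}.

\section{Suspensions}\label{section: suspensions}
The passage between suspensions and tori is a version of the torus trick which is well known from the work of Edwards, Siebenmann \cite{Sie72} and Anderson--Hsiang \cite{AH77}.
We include a proof of the form we need.

Let $cM$ be the open cone on $M$, with vertex $v$.
We use Siebenmann's isotopy extension theorem \cite[\S6]{Sie72} in the following case.
Let $Y$ be an open subset of the product of a manifold with the open cone on a closed manifold.
If $h_s:O\to Y$, $s\in I$, is a continuous family of open embeddings and $K\subseteq O$ is compact, then there is a compactly supported homeomorphism $\Phi$ of $Y$ with $\Phi\circ h_0=h_1$ near $K$.

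\begin{prop}\label{prop: wrapping}
Let $M$ and $N$ be closed, connected topological $n$-manifolds which are not homology spheres.
Suppose $n,k\ge1$ and $n+k\ge5$.
Then $\Sigma^kM$ and $\Sigma^kN$ are homeomorphic if and only if there is a homeomorphism $M\times T^k\to N\times T^k$ over $T^k$.
\end{prop}
\begin{proof}
A homeomorphism over $T^k$ lifts to a homeomorphism $M\times\R^k\to N\times\R^k$ which changes the second coordinate by a bounded amount.
The join $S^{k-1}*M$ is obtained from $M\times\R^k$ by adding the sphere at infinity of $\R^k$.
So the lift and its inverse extend continuously by the identity of $S^{k-1}$.

Conversely, suppose we have a homeomorphism $S^{k-1}*M\to S^{k-1}*N$.
Local homology shows that it preserves $S^{k-1}$.
After composing with the join of a homeomorphism of $S^{k-1}$ and $\id_N$, we may assume it is the identity there.

Call a manifold $S$ \emph{admissible} if there is an open embedding of a neighborhood of $S\times\{v\}\subseteq S\times cM$ into $S\times cN$ which is the identity on $S\times\{v\}$.
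Open subsets of admissible manifolds are admissible, and we have just seen that $\R^{k-1}$ is admissible.
We claim that, if $S=T^i\times\R^m$ and $S\times\R$ is admissible, then so is $S\times S^1$.

Let $h$ be an embedding for $S\times\R$.
Let $y$ be the $\R$-coordinate, let $\kappa_s$ be translation by $s$ in this coordinate, and put $K:=T^i\times D^m$.
The embeddings $h_s:=\kappa_{-s}h\kappa_s$, $s\in I$, are defined on a common neighborhood of $K\times\{0\}\times\{v\}$.
If this neighborhood is small, their images lie in $\{|y|<1/2\}$.
So there is a homeomorphism $\Phi$, supported in $\{|y|<1/2\}$, with $\Phi h=h_1$ near $K\times\{0\}\times\{v\}$.
It restricts to a homeomorphism $\varphi$ of the singular set $S\times\R$, and $\varphi$ is the identity near $K\times\{0\}$.
Replacing $\Phi$ by $(\varphi^{-1}\times\id)\Phi$, we may also assume that $\Phi$ fixes the singular set.

The embedding $h':=\Phi h$ satisfies $h'\kappa_1=\kappa_1h'$ near $K\times\{0\}\times\{v\}$.
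Its restriction to a neighborhood of $K\times[0,1]\times\{v\}$ therefore descends to a local homeomorphism defined near $K\times S^1\times\{v\}$.
This map is the identity on that compact set, so it is an embedding on a smaller neighborhood.
Since the interior of $K$ is homeomorphic to $S$, the claim follows.

By induction, $T^{k-1}$ is admissible.
Hence $T^{k-1}\times\{v\}$ has two cofinal systems of mapping cylinder neighborhoods in $T^{k-1}\times cN$, with frontiers $T^{k-1}\times M$ and $T^{k-1}\times N$.
The region $W$ between two small nested neighborhoods, one from each system, is an invertible cobordism.
The two projections $W\to T^{k-1}$ are close, so $f_W$ is over $T^{k-1}$.
Finally, $W\times S^1$ is an $s$-cobordism, so $f_W\times\id_{S^1}$ is homotopic to a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: suspension}]
If $\Sigma^kM$ and $\Sigma^kN$ are homeomorphic, then $M$ and $N$ have the same dimension and the same homology.
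We may assume that the dimension is at least $2$ and that $k\ge3$.
If $M$ and $N$ are homology spheres, their double suspensions are spheres \cite{Can79}.
Otherwise, Proposition \ref{prop: wrapping} gives a homeomorphism over $T^k$.
Proposition \ref{prop: descent} reduces it to one over $T^3$, and Proposition \ref{prop: wrapping} shows that the triple suspensions are homeomorphic.

The statement about the space forms follows from Propositions \ref{prop: three circles}, \ref{prop: two circles} and \ref{prop: wrapping}.
\end{proof}

\appendix
\section{A Quadratic Form over $\Z[G]$}\label{section: form}
In this appendix we prove Proposition \ref{prop: algebra}.
Projective $L$-groups of finite groups are computed in general by Hambleton--Madsen \cite{HM93}, and their relation to $K_{-1}$ is used for cyclic groups by Hambleton--Pedersen \cite{HP05}.
We need a single element, represented on a free module, and we verify its properties directly.

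\subsection{The Form}
Consider the commutative rings
\[
R:=\Z[z]/(z^3-720z),\qquad R':=\Z[z]/(z^2-720),
\]
with trivial involution.
Setting $z=0$ gives surjections $R\to\Z$ and $R'\to\Z/720$, and
\begin{equation}\label{eq: square}
R=\Z\times_{\Z/720}R'.
\end{equation}
Since $161^2-36\cdot720=1$, the element $\eta:=161+6z$ is a unit of $R'$.
Define
\[
c:=-483z-18z^2,\qquad d:=1-4c=1+1932z+72z^2.
\]
Then $d$ maps to $1\in\Z$ and to $51841+1932z=\eta^2\in R'$, so $d$ is a unit of $R$.
It follows that the quadratic form
\[
q(X,Y):=X^2+XY+cY^2
\]
is nonsingular over $R$, because the matrix of its bilinear form is
\[
\lambda=\begin{pmatrix}2&1\\1&2c\end{pmatrix},\qquad\det\lambda=-d.
\]
Let $x_R\in L^h_0(R)$ be its class.

\begin{lemma}\label{lem: hyperbolic}
The form $q$ is hyperbolic over $\Z$ and over $R'$.
\end{lemma}
\begin{proof}
Over $\Z$ it is $X(X+Y)$.
Over $R'$ it is
\[
\big(X+(81+3z)Y\big)\big(X-(80+3z)Y\big).
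\]
These two linear forms are a basis of the dual module, as their difference is $\eta Y$.
\end{proof}

To map $R$ to $\Z[G]$, define
\[
\gamma:=(1+a^5+a^{10})(a^3-a^6-a^9+a^{12}),\qquad\nu:=1+b+b^2+b^3.
\]
The second factor of $\gamma$ is a quadratic Gauss sum.
So if $\zeta$ is a $15$-th root of unity, then substituting $a=\zeta$ gives
\begin{equation}\label{eq: gamma}
\gamma(\zeta)=\begin{cases}\pm3\sqrt5&\text{if $\zeta$ has order $5$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Hence $\gamma^3=45\gamma$.
The element $\gamma$ is invariant under $a\mapsto a^{-1}$, so it is central in $\Z[G]$ and fixed by the involution.
The element $\nu$ is also fixed by the involution, and $\nu^2=4\nu$.
Therefore $(\gamma\nu)^3=720\gamma\nu$, and $z\mapsto\gamma\nu$ defines a homomorphism $R\to\Z[G]$ of rings with involution.
We define $x\in L^h_0(\Z[G])$ to be the image of $x_R$.

By Lemma \ref{lem: hyperbolic}, $q$ is hyperbolic over $R\otimes\R=\R\times(R'\otimes\R)$.
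This proves the first part of Proposition \ref{prop: algebra}.

\subsection{The Product with a Circle}
The second part of Proposition \ref{prop: algebra} follows by naturality from the next lemma.

\begin{lemma}\label{lem: dies}
The image $\xi$ of $x_R\otimes S^1$ in $L^p_1(R[t^{\pm1}])$ is zero.
\end{lemma}
\begin{proof}
Put $\bar R:=\Z/720$.
Projective quadratic $L$-groups commute with finite products and are unchanged by dividing out a nilpotent ideal \cite{Wal73}.
They vanish in odd degrees for fields \cite{Ran78}.
So $L^p_1(\bar R)=0$.
By Theorem \ref{thm: splitting}, the inclusion of constants
\[
L^h_2(\bar R)\to L^h_2(\bar R[t^{\pm1}])
\]
is surjective.

Adjoin $t^{\pm1}$ to each ring in (\ref{eq: square}).
By Lemma \ref{lem: hyperbolic} and Theorem \ref{thm: MV}, $\xi$ lies in the image of
\[
\partial:L^h_2(\bar R[t^{\pm1}])\to L^p_1(R[t^{\pm1}]).
\]
By naturality of $\partial$, the element $\xi$ is the image of some $\xi_0\in L^p_1(R)$ under the inclusion of constants.
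Setting $t=1$ sends $\xi$ to $\xi_0$ and annihilates products with the circle.
Hence $\xi_0=0$ and $\xi=0$.
\end{proof}

\subsection{The Discriminant}
Let $\Z_{(15)}$ be the ring of rational numbers with denominator prime to $15$ and let
\[
B:=\Z_{(15)}[a]/(a^{15}-1).
\]
Fix primitive roots of unity $\zeta_3$ and $\zeta_5$, and put $\zeta_1:=1$ and $\zeta_{15}:=\zeta_3\zeta_5$.
For $v\in B$, let $v_m\in\Z_{(15)}[\zeta_{15}]$ be the value of $v$ at $a=\zeta_m$.
These four values determine $v$.
Choose primes $\mathfrak p$ and $\mathfrak q$ of $\Z_{(15)}[\zeta_{15}]$ over $3$ and $5$, respectively.
Since $\zeta_3\equiv1\pmod{\mathfrak p}$ and $\zeta_5\equiv1\pmod{\mathfrak q}$, we have
\begin{equation}\label{eq: congruences}
\begin{aligned}
v_1&\equiv v_3,&v_5&\equiv v_{15}\pmod{\mathfrak p},\\
v_1&\equiv v_5,&v_3&\equiv v_{15}\pmod{\mathfrak q}.
\end{aligned}
\end{equation}
In particular, the only idempotents of $B$ are $0$ and $1$.
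As $B$ is semilocal, every finitely generated projective $B$-module is free.

Let $G$ act on $V:=B^2$ by
\[
\omega(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad\omega(b)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
This action preserves the symmetric $B$-bilinear form $J$ with matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Thus the adjoint of $\omega(r)$ with respect to $J$ is $\omega(\bar r)$ for all $r\in\Z[G]$.

\begin{lemma}\label{lem: discriminant}
There is a homomorphism
\[
\delta:L^p_0(\Z[G])\to B^\times/\pm(B^\times)^2
\]
which sends a form on a free module, with hermitian matrix $\beta$, to $\det\omega(\beta)$.
It is trivial on the image of $L^s_0(\Z[G])$.
\end{lemma}
\begin{proof}
Consider a nonsingular quadratic form on a finitely generated projective right $\Z[G]$-module $K$.
Let $\beta$ be its hermitian form, taken to be linear in the second variable.
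The $B$-module $K\otimes_{\Z[G]}V$ is projective, hence free.
It carries the nonsingular symmetric bilinear form
\[
(p\otimes v,\ p'\otimes v')\mapsto J\big(v,\omega(\beta(p,p'))v'\big).
\]
Let $\delta$ be the determinant of this form.
It is well defined modulo squares and multiplicative under orthogonal sums.
If $K$ is hyperbolic, then $K\otimes_{\Z[G]}V$ is the sum of two free totally isotropic submodules, so the determinant is a square up to sign.
Thus $\delta$ is defined on $L^p_0(\Z[G])$.

When $K$ is free, the determinant is $\pm\det\omega(\beta)$.
An element of $L^s_0(\Z[G])$ is represented by a matrix $\beta$ with trivial Whitehead torsion.
For such a matrix, $\det\omega(\beta)=\det\omega(\pm g)=\pm1$ for some $g\in G$.
\end{proof}

\begin{lemma}\label{lem: nonsquare}
The element $\delta(x)$ is nontrivial.
\end{lemma}
\begin{proof}
The matrix $\omega(\gamma\nu)=2\gamma(1+\omega(b))$ is conjugate over $B$ to the diagonal matrix with entries $4\gamma$ and $0$.
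Therefore $\delta(x)$ is represented by
\[
u:=\det\omega(d)=1+1932(4\gamma)+72(4\gamma)^2.
\]
Choose the square root of $5$ so that $\gamma(\zeta_5)=3\sqrt5$.
By (\ref{eq: gamma}),
\[
u_1=u_3=u_{15}=1,\qquad u_5=(161+72\sqrt5)^2.
\]
Since $-1$ is not a square in $\Q$, the element $-u$ is not a square in $B$.

Suppose $u=v^2$ with $v\in B$.
Each of $v_1$, $v_3$ and $v_{15}$ is $\pm1$, and the three signs agree by (\ref{eq: congruences}).
Replacing $v$ by $-v$ if necessary, we may assume they all equal $1$.
Then (\ref{eq: congruences}) shows that $v_5\equiv1$ modulo both $\mathfrak p$ and $\mathfrak q$.
On the other hand, $v_5=\pm(161+72\sqrt5)$, and
\[
161+72\sqrt5\equiv-1\pmod{\mathfrak p},\qquad161+72\sqrt5\equiv1\pmod{\mathfrak q}.
\]
Neither sign is possible.
\end{proof}

Lemmas \ref{lem: discriminant} and \ref{lem: nonsquare} give the third part of Proposition \ref{prop: algebra}.

\begin{thebibliography}{NNP23}

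\bibitem[AH77]{AH77}
D.~R. Anderson and W.~C. Hsiang.
The functors $K_{-i}$ and pseudo-isotopies of polyhedra.
{\em Ann. of Math. (2)}, 105:201--223, 1977.

\bibitem[Bas68]{Bas68}
H.~Bass.
{\em Algebraic $K$-theory}.
W.~A. Benjamin, New York, 1968.

\bibitem[BLR08]{BLR08}
A.~Bartels, W.~L\"uck, and H.~Reich.
The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups.
{\em Invent. Math.}, 172:29--70, 2008.

\bibitem[Can79]{Can79}
J.~W. Cannon.
Shrinking cell-like decompositions of manifolds. Codimension three.
{\em Ann. of Math. (2)}, 110:83--112, 1979.

\bibitem[Car80]{Car80}
D.~W. Carter.
Localization in lower algebraic $K$-theory.
{\em Comm. Algebra}, 8:603--622, 1980.

\bibitem[Cha65]{Cha65}
L.~S. Charlap.
Compact flat Riemannian manifolds. I.
{\em Ann. of Math. (2)}, 81:15--30, 1965.

\bibitem[Coh73]{Coh73}
M.~M. Cohen.
{\em A course in simple-homotopy theory}.
Springer-Verlag, New York, 1973.

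\bibitem[FJ95]{FJ95}
F.~T. Farrell and L.~E. Jones.
The lower algebraic $K$-theory of virtually infinite cyclic groups.
{\em $K$-Theory}, 9:13--30, 1995.

\bibitem[HJ18]{HJ18}
J.-C. Hausmann and B.~Jahren.
A simplification problem in manifold theory.
{\em Enseign. Math. (2)}, 64:207--248, 2018.

\bibitem[HM93]{HM93}
I.~Hambleton and I.~Madsen.
On the computation of the projective surgery obstruction groups.
{\em $K$-Theory}, 7:537--574, 1993.

\bibitem[HP05]{HP05}
I.~Hambleton and E.~K. Pedersen.
Topological equivalence of linear representations for cyclic groups. I.
{\em Ann. of Math. (2)}, 161:61--104, 2005.

\bibitem[HS69]{HS69}
W.~C. Hsiang and J.~L. Shaneson.
Fake tori, the annulus conjecture, and the conjectures of Kirby.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 62:687--691, 1969.

\bibitem[KS77]{KS77}
R.~C. Kirby and L.~C. Siebenmann.
{\em Foundational essays on topological manifolds, smoothings, and triangulations}.
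Princeton University Press, 1977.

\bibitem[KS02]{KS02}
S.~Kwasik and R.~Schultz.
Multiplicative stabilization and transformation groups.
In {\em Current trends in transformation groups}. Kluwer, Dordrecht, 2002.

\bibitem[KS04]{KS04}
S.~Kwasik and R.~Schultz.
Toral and exponential stabilization for homotopy spherical spaceforms.
{\em Math. Proc. Cambridge Philos. Soc.}, 137:571--593, 2004.

\bibitem[LR05]{LR05}
W.~L\"uck and H.~Reich.
The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory.
In {\em Handbook of $K$-theory}, pages 703--842. Springer, Berlin, 2005.

\bibitem[Mil61]{Mil61}
J.~Milnor.
Two complexes which are homeomorphic but combinatorially distinct.
{\em Ann. of Math. (2)}, 74:575--590, 1961.

\bibitem[Mil66]{Mil66}
J.~Milnor.
Whitehead torsion.
{\em Bull. Amer. Math. Soc.}, 72:358--426, 1966.

\bibitem[Nic26]{Nic26}
J.~Nicholson.
Simple homotopy types of manifolds with abelian fundamental group.
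arXiv:2612.00122, 2026.

\bibitem[NNP23]{NNP23}
C.~Nagy, J.~Nicholson, and M.~Powell.
Simple homotopy types of even dimensional manifolds.
arXiv:2312.00322, 2023.

\bibitem[Olu53]{Olu53}
P.~Olum.
Mappings of manifolds and the notion of degree.
{\em Ann. of Math. (2)}, 58:458--480, 1953.

\bibitem[PR80]{PR80}
E.~K. Pedersen and A.~Ranicki.
Projective surgery theory.
{\em Topology}, 19:239--254, 1980.

\bibitem[Ran73]{Ran73}
A.~Ranicki.
Algebraic $L$-theory. II. Laurent extensions.
{\em Proc. London Math. Soc. (3)}, 27:126--158, 1973.

\bibitem[Ran78]{Ran78}
A.~Ranicki.
On the algebraic $L$-theory of semisimple rings.
{\em J. Algebra}, 50:242--243, 1978.

\bibitem[Ran81]{Ran81}
A.~Ranicki.
{\em Exact sequences in the algebraic theory of surgery}.
Princeton University Press, 1981.

\bibitem[Sha69]{Sha69}
J.~L. Shaneson.
Wall's surgery obstruction groups for $G\times\Z$.
{\em Ann. of Math. (2)}, 90:296--334, 1969.

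\bibitem[Sie72]{Sie72}
L.~C. Siebenmann.
Deformation of homeomorphisms on stratified sets.
{\em Comment. Math. Helv.}, 47:123--163, 1972.

\bibitem[Wal73]{Wal73}
C.~T.~C. Wall.
On the classification of Hermitian forms. III. Complete semilocal rings.
{\em Invent. Math.}, 19:59--71, 1973.

\bibitem[Wal99]{Wal99}
C.~T.~C. Wall.
{\em Surgery on compact manifolds}.
American Mathematical Society, second edition, 1999.

\bibitem[War80]{War80}
R.~B. Warfield, Jr.
Cancellation of modules and groups and stable range of endomorphism rings.
{\em Pacific J. Math.}, 91:457--485, 1980.

\bibitem[Weg12]{Weg12}
C.~Wegner.
The $K$-theoretic Farrell--Jones conjecture for CAT(0)-groups.
{\em Proc. Amer. Math. Soc.}, 140:779--793, 2012.

\bibitem[Weg15]{Weg15}
C.~Wegner.
The Farrell--Jones conjecture for virtually solvable groups.
{\em J. Topol.}, 8:975--1016, 2015.

\end{thebibliography}
\end{document}
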